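\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,enumitem,tcolorbox,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oe}{O_{\eps}}
\newcommand{\Afront}{\ensuremath{\mathcal{A}_{\mathrm{front}}}\xspace}
\newcommand{\Arelay}{\ensuremath{\mathcal{A}_{\mathrm{relay}}}\xspace}
\newcommand{\Traverse}{\textnormal{\textsc{Traverse}}\xspace}
\newcommand{\Recruit}{\textnormal{\textsc{Recruit}}\xspace}
\newcommand{\Start}{\textnormal{\textsc{Start}}\xspace}
\newcommand{\Clean}{\textnormal{\textsc{Clean}}\xspace}
\newcommand{\Warm}{\textnormal{\textsc{WarmUp}}\xspace}

\title{Distributed Freeze Tag in Optimal Time,\\ down to the Energy Threshold}
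\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the distributed Freeze Tag Problem, one robot must wake up a swarm whose positions in the plane are unknown. Robots see at distance $1$, communicate only when they meet, and can each travel a distance at most $B$. Let $\rho$ be the radius of the swarm, $\ell$ its connectivity threshold and $\xi$ the eccentricity of the first robot in the $\ell$-disk graph. Gavoille, Hanusse, Le Bouder and Marc\'e obtained the makespan $O(\rho+\ell^2\log(2\rho/\ell))$ when $\ell$ is known and $B$ is unbounded. We give a deterministic algorithm that knows neither $\ell$ nor $\rho$ and has makespan
\[
O\big(\min\{\xi,\ \rho+\rho^2/B\}+\ell^2\log(2\rho/\ell)\big)
\]
for every $B\ge \pi\ell^2/2+O(\ell)$. This is optimal in all parameters, even among randomized algorithms, and the problem is known to be infeasible for $B<\pi(\ell^2-1)/2$. We also determine the extra energy needed to compete, on each instance, with a centralized schedule of budget $\beta$: it is $\Theta(\ell\sqrt\beta)$.
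\end{abstract}

\section{Introduction}

Robots that run on batteries are best kept asleep until they are needed. The Freeze Tag Problem (FTP) asks how fast a sleeping swarm can be brought back to work by a single awake robot. A robot is woken by contact and can then help to wake the others.

In the distributed version (dFTP), introduced by Gavoille, Hanusse, Le Bouder and Marc\'e~\cite{GHLM25}, the sleeping robots must first be found. If they may be $\ell$ apart, finding the first one can already cost a trip of length about $\pi\ell^2/2$. We show that this is essentially the only obstacle. Once the batteries allow for that trip, the optimal time can be reached, and without prior knowledge of $\ell$.

\subsection{State of the art}

\paragraph{Freeze Tag.}
The centralized problem is due to Arkin \textit{et al.}~\cite{ABFMS06}. In the Euclidean plane, a robot that knows the positions of the sleeping robots within distance $r$ can wake them all in time $5\sqrt2\,r$~\cite{BCGH24}. The constant has since been lowered to $4.31$~\cite{AAB25}. Online arrivals~\cite{BW19} and robots that must return home~\cite{BGH26} have also been studied.

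\paragraph{Distributed Freeze Tag.}
To our knowledge, the best bounds for the dFTP are those of~\cite{GHLM25}, recalled in Table~\ref{tab}. Their three algorithms all need an upper bound $\ell$ on the connectivity threshold. One is optimal for unbounded energy, and another is fast with energy $\Theta(\ell^2\log\ell)$. The third uses energy $\Theta(\ell^2)$ but is slower by a factor of up to $\ell$. The authors ask whether optimal time is possible with energy $\Theta(\ell^2)$. They also ask whether their lower bound $\Omega(\xi)$, proved for eccentricities $\xi$ up to about $\rho^2/B$, extends to larger values.

We borrow several ideas from that paper: recruiting teams by depth-first search, exploring the boundary of a square to enter it, recursing on sub-squares, and propagating a wave over a grid. The serpentine path and the harmonic sum in Theorem~\ref{th:lower} also come from there.

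\paragraph{Search and Energy Consumption.}
Doubling a guess is the standard way to search at an unknown distance~\cite{BCR93}. Broadcast by agents with limited batteries is studied in~\cite{ACC16}, and extra energy is used as resource augmentation for delivery problems in~\cite{BCD16}. In these two works the agents move in a network and do not have to search an area.

\subsection{The Model}

\paragraph{Computational Model.}
We use the model of~\cite{GHLM25}. The \emph{source} is awake and starts at the origin. There are $n\ge1$ sleeping robots, whose initial positions, or \emph{homes}, form a set $\PP\subset\mathbb R^2\setminus\{0\}$. Awake robots share a clock and a coordinate system, have unlimited memory, and move at unit speed. A snapshot shows the robots within distance $1$ and whether they are asleep. Waking a robot and exchanging information both require being at the same point. The \emph{energy} spent by a robot is the length of its trajectory. A \emph{budget} $B\in(0,\infty]$ bounds the energy of every robot.

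\paragraph{Spread of $\PP$.}
The $\lambda$-disk graph joins two points of $\PP\cup\{0\}$ at distance at most $\lambda$ by an edge of that length. Let $\xi_\lambda$ be the largest distance from the origin in this graph. It is non-increasing in $\lambda$. The \emph{connectivity threshold} $\ell_*$ is the least $\lambda\ge1$ for which the graph is connected. The \emph{radius} $\rho_*$ is the least $\rho\ge1$ such that $|p|\le\rho$ for all $p\in\PP$. Logarithms are binary, and we put
\[
\Phi=\ell_*^2\log(2\rho_*/\ell_*).
\]
We have $1\le\ell_*^2\le\Phi$, $\rho_*\le1+\xi_\lambda$, and $\Phi\le\ell^2\log(2\rho/\ell)$ whenever $\ell_*\le\ell\le\rho$ and $\rho_*\le\rho$.

\paragraph{Problem Definition.}
An algorithm solves the dFTP if it wakes every robot within the budget. Its \emph{wake-up time} is the moment when the last robot is woken. Its \emph{makespan} is the moment after which no robot moves. A robot with no task stands by: like a sleeping robot, it does nothing until another robot comes to it, and it need not know that none will come. If the source is given $(\ell,\rho,n)$ as in~\cite{GHLM25}, all robots can switch off for good at the deadline of Corollary~\ref{cor:main}.

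A robot can only wake robots whose homes are within distance $B$ of its own. Hence
\begin{equation}\label{eq:xi}
\text{every schedule with budget $B$, even a centralized one, has wake-up time at least $\xi_B$.}
\end{equation}

\subsection{Contributions}

Our first algorithm, \Afront, is given only $B$ and $n$, and it uses $n$ only to stop. It has optimal makespan for every budget $B\ge\frac\pi2\ell_*^2+O(\ell_*)$ (Theorems~\ref{th:main} and~\ref{th:lower}). For $B=\infty$ it gives the main theorem of~\cite{GHLM25} without the knowledge of $\ell$. For $B=\Theta(\ell^2)$ it answers their first question positively, and it matches the leading constant $\pi/2$ of their energy lower bound. It answers the second question negatively: the eccentricity stops mattering beyond $\rho+\rho^2/B$.

One may then hope to match~\eqref{eq:xi} on every instance, up to the search term $\Phi$. We show that no deterministic algorithm does so with the same budget. Our second algorithm, \Arelay, matches the bound $\xi_\beta$ with budget $\beta+O(\ell\sqrt\beta)$, and this surplus is optimal (Theorems~\ref{th:relay} and~\ref{th:slack}).

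\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
Energy & Needs & Time & Reference\\ \hline\hline
$<\pi(\ell^2-1)/2$ & -- & infeasible & \cite[Th.~3]{GHLM25}\\
unconstrained & $\ell$ & $\Theta(\rho+\ell^2\log(2\rho/\ell))$ & \cite[Th.~1, 2]{GHLM25}\\
$\Theta(\ell^2)$ & $\ell$ & $O(\ell\,\xi_\ell)$ & \cite[Th.~4]{GHLM25}\\
$\Theta(\ell^2\log\ell)$ & $\ell$ & $O(\xi_\ell+\ell^2\log(2\xi_\ell/\ell))$ & \cite[Th.~5]{GHLM25}\\ \hline
any $B\ge\frac\pi2\ell^2+O(\ell)$ & $B,n$ & $\Theta(\min\{\xi_\ell,\rho+\rho^2/B\}+\ell^2\log(2\rho/\ell))$ & Th.~\ref{th:main}, \ref{th:lower}\\
$\beta+\Theta(\ell\sqrt\beta)$ & $\ell,\beta$ & $O(\xi_\beta+\Phi)$ & Th.~\ref{th:relay}, \ref{th:slack}\\ \hline
\end{tabular}
\caption{Bounds for the dFTP with $\ell_*\le\ell$ and $\rho_*\le\rho$. The last line gives the wake-up time and the others give the makespan.}\label{tab}
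\end{table}

\paragraph{Roadmap.}
Section~\ref{sec:blocks} states the procedures that we use. Sections~\ref{sec:front} and~\ref{sec:relay} describe the two algorithms and state the theorems, and Section~\ref{sec:disc} lists what is left open. The proofs are in Sections~\ref{sec:blocks-details} to~\ref{sec:lower}.

\section{Building Blocks}\label{sec:blocks}

Our algorithms consist of \emph{runs}, each with a parameter $\ell\ge1$. In this section we assume $\ell\ge\ell_*$. A run begins with all robots at home. Some may be awake from an earlier run, in which case the source knows their homes. We fix a small constant $\eps\in(0,1)$. The constants in $\Oe(\cdot)$ may depend on $\eps$. Those in $O(\cdot)$ do not, except in time bounds once $\eps$ has been chosen.

\subsection{Exploration}

A \emph{team} is a group of robots that act together. To \emph{explore} a set is to take snapshots that cover it.

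\begin{lemma}\label{lem:explore}
\begin{enumerate}[label=(\alph*),nosep]
\item \textnormal{\cite[Lemma~1]{GHLM25}} A team of $k$ robots standing in an $a\times b$ rectangle can explore it and meet again in time $O(ab/k+a+b)$.
\item A circular sector of angle $\theta\le2\pi$ and radius $\lambda\ge1$ can be explored along a curve of length $\theta\lambda^2/4+O(\lambda)$ that stays within distance $\lambda+2$ of the apex. The curve for a smaller radius is a prefix of the curve for a larger one.
\end{enumerate}
\end{lemma}

\subsection{Sharing the cost of a search (\Traverse)}

The \emph{scales} of a run are the numbers $\ell/2^i\ge1$, for integers $i\ge0$. Each home $p$ has a \emph{clearance} $c(p)$, initially $0$, which is the radius up to which its surroundings are known. A robot is \emph{idle} if it rests at its home, asleep or awake.

The \emph{record} of a set $U$ lists the homes in $U$ of all awake robots. For each such home $p$ it gives $c(p)$, whether the robot is idle, and the homes of $U$ within distance $c(p)$ of $p$. A team \emph{controls} $U$ if it holds this record and no other team wakes or moves the idle robots of $U$. By exploring a part of $U$, it then learns all the homes there: sleeping robots are seen and the others are in the record. A home of $U$ is \emph{vacant} if its robot is neither idle nor in the team.

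In the next procedure, the robots that are found pay for the search themselves, in a sliding window of $w$ robots.

\begin{lemma}[\Traverse]\label{lem:traverse}
Let a team of $k$ robots control $U$. Let $X\subseteq U$, let $\lambda$ be a scale, and let $1\le w\le k$ be an integer. Suppose that the team stands on a known connected union of segments of total length $L$. Some points of this union are \emph{roots}, and the team knows all homes of $U$ within distance $\lambda$ of a root. Call a home \emph{linked} if it can be reached from a root by steps of length at most $\lambda$ that all end at homes of $X$.

The team can visit the linked homes one at a time and stop whenever it wishes. Each visited home has a \emph{parent} within distance $\lambda$, which is a root or a home visited earlier. After the visit, its robot is awake and its clearance is at least $\lambda$. Suppose that $m$ homes are visited, $v$ of which were vacant with clearance below $\lambda$, and put $\Gamma=L+m\lambda$. Then:
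\begin{enumerate}[label=(\roman*),nosep]
\item the time is $O(\Gamma+m\lambda^2/w)$;
\item each member of the team spends $O(\Gamma+(w-1+v)\lambda^2/k)$;
\item in addition, the robot of each visited non-vacant home of clearance below $\lambda$, called a \emph{helper}, spends $\frac\pi3\lambda^2+O(\Gamma)$.
\end{enumerate}
At the end the team is back at its starting point, and the idle robots are idle again.
\end{lemma}

By walking its route once more, the team can collect any of the visited idle robots, at a cost of $O(\Gamma)$ in time and in energy per robot.

\subsection{Starting a run and cleaning a box (\Start, \Clean)}

A \emph{box} is a rectangle $[a,a')\times[b,b')$ whose interior avoids the origin. It is a \emph{$k$-box} if its sides are at most $k^2/\eps$. We put
\[
u(k)=\eps k+k^2/\ell .
\]
The time bounds below involve $\Phi$, which is defined from the true threshold $\ell_*$ even when $\ell$ is much larger.

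\begin{lemma}\label{lem:start}
Let $k\le K$ be powers of two.
\begin{enumerate}[label=(\alph*),nosep]
\item $\Start(k)$ either wakes all robots, or brings to the origin a team of $k$ robots that controls $\mathbb R^2\setminus\{0\}$, with no vacant home. The source explores the disk of radius $\ell$ around the origin, spends $O(\ell)$ more, and takes no further part.
\item Let a team of $K$ robots control a $K$-box $Q$ with at most $u(K)$ vacant homes, and stand at one of its corners. Then $\Clean(Q,K)$ wakes all robots of $Q$.
\end{enumerate}
Both take time $\Oe(K^2+\ell^2+\Phi)$. Apart from helping, each robot other than the source spends $O(\eps\ell^2)+\Oe(K^2+K\ell)$ in each of them.
\end{lemma}

\begin{lemma}[Cost of helping]\label{lem:help}
Suppose that every call to \Traverse in a run either is made by \Start or \Clean with a team of at most $K$ robots, or has scale $\ell$ and $\Gamma=\Oe(K^2+K\ell)$. Then each robot spends at most $\frac{4\pi}9\ell^2+\Oe(K^2+K\ell)$ as a helper.
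\end{lemma}

Since $4\pi/9<\pi/2$, each robot keeps a constant fraction of its battery for other tasks.

\subsection{Cells}

Given $D\ge\ell$, the \emph{cells} are the squares $[iD,(i+1)D)\times[jD,(j+1)D)$, which we identify with the points $(i,j)\in\mathbb Z^2$. The \emph{corner} of a cell is its lower-left corner. For a cell $Q$, let $Q^{(r)}$ be the block of $(2r+1)^2$ cells centered at $Q$, and write $Q^+=Q^{(1)}$. Every point at distance less than $D$ from $Q$ lies in $Q^+$.

\section{With any energy budget}\label{sec:front}

\begin{theorem}\label{th:main}
There are a constant $C$ and a deterministic algorithm, with input $B\in(0,\infty]$ and $n$, such that the following holds. For every instance and every $\ell\ge\ell_*$ with $B\ge\frac\pi2\ell^2+C\ell$, the algorithm solves the dFTP with budget $B$ and makespan
\[
O\big(\min\{\xi_\ell,\ \rho_*+\rho_*^2/B\}+\ell_*^2\log(2\rho_*/\ell_*)\big).
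\]
Without the input $n$, the same bound holds for the wake-up time.
\end{theorem}

\begin{theorem}\label{th:lower}
Let $1\le\ell\le\rho\le\xi\le n\ell$ and $B\in(0,\infty]$. For every algorithm with budget $B$, possibly randomized and given all these parameters, there is an instance with $n$ sleeping robots, $\ell_*\le\ell$, $\rho_*\le\rho$ and $\xi_\ell\le\xi$ whose expected wake-up time is
$\Omega(\min\{\xi,\rho+\rho^2/B\}+\ell^2\log(2\rho/\ell))$.
\end{theorem}

Since $\xi_\ell\le n\ell$ always holds, we can take $\xi=n\ell$.

\begin{corollary}\label{cor:main}
Let $1\le\ell\le\rho\le n\ell$ and $B\ge\frac\pi2\ell^2+C\ell$. The optimal worst-case makespan over the instances with $n$ sleeping robots, $\ell_*\le\ell$ and $\rho_*\le\rho$ is $\Theta(\min\{n\ell,\rho+\rho^2/B\}+\ell^2\log(2\rho/\ell))$.
\end{corollary}

We first describe a run $\Afront(\ell)$. It uses cells of side $\Theta(\ell^2)$. Exploring the boundary of every occupied cell would be too expensive for a cell crossed by a single line of robots. The run therefore follows the $\ell$-disk graph, and explores the boundary of a cell only after finding enough robots in it to share the cost. From then on the cell behaves as a single vertex, and its interior is cleaned while the front moves on.

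We choose $\eps$ small, then $\delta\le\eps^2$ small, then $\ell_0$ large, and we assume $\ell\ge\ell_0$. Let $K$ be the power of two in $(\delta\ell/2,\delta\ell]$, and put
\[
D=K^2/\eps,\qquad N=D/\ell,\qquad A=26+36K/N .
\]
Let $k$ be the power of two in $(N/128,N/64]$, and let $w=\lceil\eps k/A\rceil$. We have $64\le N\le\eps K$ and $A\le26+72\eps/\delta$.

In what follows, a home is \emph{visited} if it has been visited in Step~2 or~3 of Figure~\ref{fig:front}. A cell is \emph{heavy} once it contains $2K$ visited homes. Let $Z$ be the union of the origin, the visited homes and the heavy cells. A \emph{frontier home} is a home outside $Z$ at distance at most $\ell$ from $Z$. A \emph{crew} is a team of $k$ robots that is stationed at the corner of a cell and keeps the information about that cell.

Cells receive $49$ colors according to their coordinates modulo $7$. Time is divided into \emph{slots} of a fixed length $\Theta(\ell^2)$, which take the colors in turn. A \emph{round} consists of $49$ consecutive slots.

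\begin{figure}[ht]
\begin{tcolorbox}[sharp corners,colback=blue!5,colframe=blue!30!gray,title={$\Afront(\ell)$}]
\begin{enumerate}[leftmargin=*]
\item \textbf{Start.} Run $\Start(k)$, and stop if it wakes all robots.
\item \textbf{First crews.} The team runs \Traverse from the origin, with scale $\ell$ and window $w$, until it has visited $4k$ homes. If there are fewer, all robots are awake and the run stops. Otherwise these robots become the crews of the four cells around the origin, and the rest of the team goes home.
\item \textbf{Action of a cell $Q$.} It takes place in each slot of the color of $Q$ at whose beginning $Q$ contains a frontier home. The crew of $Q$ does the following.
\begin{enumerate}[label=(\roman*)]
\item It collects the information of all crews of $Q^{(3)}$.
\item It visits frontier homes of $Q^+$, by \Traverse with scale $\ell$ and window $w$, until none is left. Whenever a cell $R$ becomes heavy, it interrupts \Traverse and collects $K$ visited idle robots of $R$. These robots, the \emph{cleaners} of $R$, explore the $\ell$-neighborhood of $\partial R$ and report.
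\item For each cell $R$ that has no crew and such that $R^+$ contains at least $N/2$ visited homes, it forms a crew from visited idle robots of $R^+$.
\item It passes all its information to the crews of $Q^{(3)}$ and to the new cleaners, and returns to its corner.
\end{enumerate}
At the end of the slot, the cleaners of each new heavy cell $R$ start $\Clean(R,K)$.
\end{enumerate}
\end{tcolorbox}
\caption{A run of \Afront.}\label{fig:front}
\end{figure}

\begin{proposition}\label{prop:front}
If $\ell\ge\max\{\ell_0,\ell_*\}$, then $\Afront(\ell)$ wakes all robots with makespan
$O(\ell^2+\min\{\xi_\ell,\rho_*^2/\ell^2\}+\Phi)$. Each robot other than the source spends at most $\frac32\ell^2$.
\end{proposition}

To prove Theorem~\ref{th:main}, we take for $\ell$ the largest value that the budget allows. The term $\ell^2$ may then be much too large. We remove it by first trying short runs with smaller parameters (Lemma~\ref{lem:warm}).

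\section{Against a centralized schedule}\label{sec:relay}

\begin{theorem}\label{th:relay}
There is a deterministic algorithm that, given $\ell\ge\ell_*$ and $\beta\ge\ell^2$, solves the dFTP with budget $\beta+O(\ell\sqrt\beta)$, wake-up time $O(\xi_\beta+\Phi)$ and makespan $O(\beta+\xi_\beta+\Phi)$.
\end{theorem}

Let $\mathrm{OPT}_\beta$ be the best wake-up time of a centralized schedule with budget $\beta$. By~\eqref{eq:xi}, the wake-up time in Theorem~\ref{th:relay} is $O(\mathrm{OPT}_\beta+\Phi)$.

\begin{theorem}\label{th:slack}
Let $\ell\ge1$ and $\beta\ge2500\,\ell^2$. For every deterministic algorithm with budget $\beta+\ell\sqrt\beta/50$, even one given $\ell,\beta,n$ and a bound on the radius, the ratio of the wake-up time to $\mathrm{OPT}_\beta+\Phi$ is unbounded over the instances with $\ell_*\le\ell$.
\end{theorem}

A cell has too few robots to send a messenger to every cell within distance $\beta$. The next lemma shows that a sparse fixed pattern of destinations is enough. Its proof halves the distance to the target at each step, as in small-world routing~\cite{Kle00}. A subset of $\mathbb Z^2$ is \emph{connected} if it is connected by steps that change each coordinate by at most $1$.

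\begin{lemma}\label{lem:stencil}
For every $b\ge1$ there is a set $S_b\subset\mathbb Z^2$ of $O(b)$ vectors, containing $0$ and all of length at most $b+2$, with the following property. If $Y\subseteq\mathbb Z^2$ is connected and $x,y\in Y$ satisfy $|x-y|\le b$, then there are $x=x_0,\dots,x_t=y$ in $Y$ with $x_{i+1}-x_i\in S_b$ and $\sum_i(1+|x_{i+1}-x_i|)=O(1+|x-y|)$.
\end{lemma}

Let $C_0$ be a large constant, and let $K$ be the least power of two with $K^2\ge C_0\,\ell\sqrt\beta$. Put
\[
D=K^2,\quad M=\lfloor D/(10\ell)\rfloor,\quad k=\lceil\ell\rceil,\quad b=\beta/D+2,\quad S=S_b+\{-2,\dots,2\}^2 .
\]
A \emph{squad} has $k+1$ robots. Let $k_0$ be the least power of two that is at least $16(k+1)$. The run is described in Figure~\ref{fig:relay}.

\begin{figure}[ht]
\begin{tcolorbox}[sharp corners,colback=blue!5,colframe=blue!30!gray,title={$\Arelay(\ell,\beta)$}]
\begin{enumerate}[leftmargin=*]
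\item \textbf{Start.} Run $\Start(k_0)$, and stop if it wakes all robots. Send a squad to the corner of each of the $16$ cells of $[-2D,2D)^2$. Every squad, now and later, carries the record left by \Start.
\item \textbf{Claim.} A squad that reaches the corner of a cell $Q$ stops if a guard is there. Otherwise it \emph{claims} $Q$ and leaves one member as a guard. Ties are broken by comparing homes.
\item \textbf{Inspection.} The other $k$ members explore the points of $Q$ within distance $\ell$ of $\partial Q$. They run \Traverse in $Q$ with roots $\partial Q$, scale $\ell$ and window $k$, until they have visited $M$ homes. If there are fewer, they stop.
\item \textbf{Relay.} Otherwise they bring visited idle robots to the corner. These form a team of $K$ robots, which runs $\Clean(Q,K)$, and one squad for each $z\in S$, which goes to the corner of $Q+z$.
\end{enumerate}
\end{tcolorbox}
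\caption{A run of \Arelay.}\label{fig:relay}
\end{figure}

\section{Discussion}\label{sec:disc}

Corollary~\ref{cor:main} and the infeasibility result of~\cite{GHLM25} cover all budgets except a window of width $O(\ell)$ at $\pi\ell^2/2$. We do not locate the exact threshold inside this window, and we have not tried to optimize any other constant.

Unlike Theorem~\ref{th:main}, Theorem~\ref{th:relay} uses a bound $\ell$, although only the surplus of energy depends on it. Taking $\ell=\eta\sqrt\beta$ with $\eta\le1$ gives the budget $(1+O(\eta))\beta$ for all instances with $\ell_*\le\eta\sqrt\beta$. We do not know whether the surplus $O(\ell_*\sqrt\beta)$ is possible when $\ell_*$ is unknown, or whether Theorem~\ref{th:slack} holds for randomized algorithms. Our algorithms rely on meetings, so the third question of~\cite{GHLM25}, on avoiding face-to-face communication, remains open.

\section{Building blocks -- details}\label{sec:blocks-details}

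\subsection{Exploration}

\begin{proof}[Proof of Lemma~\ref{lem:explore}(b)]
Let $r_0=0$ and $r_i=r_{i-1}+2-1/i$. Let $I$ be the first index with $r_I\ge\lambda$, so that $I\le\lambda+1$ and $r_I\le\lambda+2$. The curve starts at the apex and follows the arcs of radii $r_1,\dots,r_I$ in alternating directions, joined by radial segments. Snapshots are taken at the apex and, on arc $i$, at both ends and at intervals of at most $1/(i+1)$. A point of the sector with radius in $[r_{i-1},r_i]$ is within $1-1/(2i)$ of arc $i-1$ or arc $i$, hence within $1$ of a snapshot.

Since $r_i\le2i$, we have $r_i^2-r_{i-1}^2\ge(2-1/i)(2r_i-2)\ge4r_i-8$. Summing gives $\sum_i r_i\le r_I^2/4+2I$. The length is $\theta\sum_ir_i+r_I=\theta\lambda^2/4+O(\lambda)$.
\end{proof}

\subsection{Description and proof of \Traverse}

\begin{proof}[Proof of Lemma~\ref{lem:traverse}]
The team walks around the union of segments. From each root within distance $\lambda$ of an unvisited home of $X$, it performs a depth-first search in the $\lambda$-disk graph of the homes of $X$. This route has length $O(\Gamma)$.

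On reaching a new home $p$, the team wakes its robot if necessary. It then needs the homes of $U$ within distance $\lambda$ of $p$. If $c(p)\ge\lambda$, they are in the record. Otherwise, let $q$ be the parent of $p$. The homes of $U$ within distance $\lambda$ of $q$ are known. If $|px|\le\lambda$ and the angle $\widehat{qpx}$ is at most $\pi/3$, then
\[
|qx|^2\le|pq|^2+|px|^2-|pq|\,|px|\le\lambda^2 .
\]
So it suffices to explore a sector of angle $4\pi/3$. By Lemma~\ref{lem:explore}, this can be done along a curve $\gamma_p$ of length $\frac\pi3\lambda^2+O(\lambda)$. The team then sets $c(p)=\lambda$.

The work on $\gamma_p$ is shared as follows. If $p$ is vacant, the curve is cut into $k$ equal arcs, one for each member. Otherwise the robot of $p$ is the next helper, say the $i$-th, and it follows the team from now on. The curve is cut into $w$ equal arcs, which go to the helpers $i,i-1,\dots,i-w+1$. If $i<w$, the last $w-i$ arcs have no helper, and their union is shared equally by the $k$ members. Going to an arc and returning to $p$ costs $O(\lambda)$. A member who is also a helper does its two arcs in succession.

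Each visit takes time $O(\lambda+\lambda^2/w)$ besides the route. A member takes a share of at most $w-1+v$ curves, each share costing $O(\lambda+\lambda^2/k)$. A helper follows at most $w$ arcs, of total length at most $\frac\pi3\lambda^2+O(\lambda)$, and spends $O(\Gamma)$ on travel. At the end the team retraces its route and leaves the formerly idle helpers at their homes.
\end{proof}

We will use the following fact.

\begin{lemma}\label{lem:linked}
Let $P$ be a box or $\mathbb R^2\setminus\{0\}$. With roots $\partial P$, $X=P$ and $\lambda\ge\ell_*$, every home of $P$ is linked.
\end{lemma}
\begin{proof}
Follow a path of the $\ell_*$-disk graph from the home to the origin. The first vertex that is not a home of $P$ lies outside the interior of $P$. So the edge leading to it meets $\partial P$.
\end{proof}

\subsection{Recruiting a new team (\Recruit)}

During a call to \Start or a top-level call to \Clean, a robot and its home are \emph{fresh} if the robot is idle and has not yet belonged to a team of this call.

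\begin{lemma}[\Recruit]\label{lem:recruit}
Let a team of $k$ robots control a set $Q$ and stand on $\partial Q$. Assume that one of the following holds.
\begin{itemize}[nosep]
\item $Q$ is a $k$-box, partitioned into $O(1/\eps)$ boxes called \emph{pieces}.
\item $Q=\mathbb R^2\setminus\{0\}$ is a single piece, and the homes within distance $\ell$ of the origin are known.
\end{itemize}
Assume that at most $u(k)$ homes of $Q$ are vacant and at most $2k+u(k)$ are not fresh. Let $1\le m\le2k$.

Then each piece with at least $m$ fresh robots is handed over to a new team of $m$ of them, standing at its corner (or at the origin), within time
\[
\Oe\big(k^2+\min\{\ell_*^2,\rho_*^2/k\}\big).
\]
All robots of the other pieces are woken within time $\Oe(k^2+\ell^2)$. Apart from helping, each member of the old and new teams spends $O(\eps\ell^2)+\Oe(k^2+k\ell)$. Each call to \Traverse has a scale $\lambda\ge\min\{k,\ell\}$ and $\Gamma=\Oe(k^2+k\lambda)$.
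\end{lemma}

\begin{proof}
The team goes through the scales $\lambda\ge\min\{k,\ell\}$ in increasing order. For each scale, it makes the following \emph{trial} in each piece $P$ that has not yet been handed over.
\begin{enumerate}[nosep]
\item Explore $P\cap[-\sigma,\sigma]^2$, where $\sigma=\eps\lambda\sqrt k$. If this set contains $m$ fresh homes, each member fetches at most two of these robots, and the trial succeeds.
\item Otherwise, if $P$ is a box, explore its points within distance $\lambda$ of $\partial P$. Run \Traverse with $U=X=P$, roots $\partial P$ and window $w=\lceil\eps^2k\rceil$, until $m$ fresh homes have been visited. If this happens, collect these robots, and the trial succeeds.
\end{enumerate}
After a success, the new team receives the record of $P$ and proceeds at once.

Step~1 costs $O(\eps^2\lambda^2)+\Oe(k^2+k\lambda)$ in time and energy. Exploring along $\partial P$ costs $\Oe(k^2+k\lambda)$. \Traverse visits at most $4k+u(k)=O(k+k^2/\ell)$ homes. As $\lambda\le\ell$, it has $\Gamma=\Oe(k^2+k\lambda)$ and takes time $\Oe(k^2+\lambda^2)$. Its window costs each member $O(\eps^2\lambda^2)$. Over all pieces, the vacant homes cost each member $O(u(k)\lambda^2/k)=O(\eps\lambda^2+k\lambda)$. There are $O(1/\eps)$ pieces, so one scale takes time $\Oe(k^2+\lambda^2)$ and energy $O(\eps\lambda^2)+\Oe(k^2+k\lambda)$.

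If $k\ge\ell$ there is only one scale. Otherwise the scales double, starting in $[k,2k)$. In both cases, the total cost up to scale $\lambda$ is of the same order as the bound for $\lambda$ alone. This gives the energy bound and the total time $\Oe(k^2+\ell^2)$.

Suppose that $P$ has at least $m$ fresh robots. A trial succeeds if $\lambda\ge\ell_*$, by Lemma~\ref{lem:linked}. It also succeeds if $\sigma\ge\rho_*$, by Step~1. So success comes at a scale
\[
\lambda\le2\max\big\{k,\ \min\{\ell_*,\ \rho_*/(\eps\sqrt k)\}\big\},
\]
which gives the stated time. If $P$ has fewer fresh robots, the trial at scale $\ell$ visits all its homes, again by Lemma~\ref{lem:linked}.
\end{proof}

\subsection{Description and proof of \Start and \Clean}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
We use the estimate
\begin{equation}\label{eq:sum}
\sum_{j\ge0}\min\{\ell_*^2,\rho_*^2/2^j\}=O(\Phi).
\end{equation}
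It holds because the terms decrease geometrically once $j\ge2\log(\rho_*/\ell_*)$.

(a) The source explores the disk of radius $\ell$ along the curve of Lemma~\ref{lem:explore}. It brings the nearest robot to the origin and tells it all it knows. This robot is a team of size $1$. For $h=1,2,4,\dots,k/2$, the current team of size $h$ runs \Recruit on $\mathbb R^2\setminus\{0\}$ with $m=2h$. Its members then go home, and the new team waits for them to arrive. This at most doubles the cost of collecting them. Thus no home is vacant, and fewer than $2h$ homes are not fresh. If a call does not produce a new team, all robots are awake and \Start ends.

(b) We define $\Clean(Q,h)$ recursively, for a team of $h$ robots that controls an $h$-box $Q$ with at most $u(h)$ vacant homes. Teams do not go home here, so every idle robot is fresh.

If $h\le2/\eps$, the box has sides $\Oe(1)$. The team explores it and wakes its sleeping robots by the centralized schedule of~\cite{BCGH24}, in time $\Oe(1)$.

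Otherwise, \emph{mark} the homes of $Q$ that are vacant or belong to members of the team. Put $a=\lfloor u(h/2)\rfloor\ge1$. The number of marked homes is at most
\[
h+u(h)\le(4/\eps)\,u(h/2)\le8a/\eps .
\]
We partition $Q$ into $O(1/\eps)$ boxes with at most $a$ marked homes each. From left to right, cut $Q$ into vertical strips. Each strip takes as many marked homes as possible, subject to containing either at most $a$ of them or only marked homes of a single abscissa. Two consecutive strips contain more than $a$ marked homes together, so there are $O(1/\eps)$ strips. A strip with $a'>a$ marked homes is cut horizontally into $\lceil a'/a\rceil$ boxes. Finally, cut each box into $4\times4$ equal parts, which are $(h/2)$-boxes.

The team runs \Recruit on these pieces with $m=h/2$. Each new team calls $\Clean(P,h/2)$ on its piece $P$. Its vacant homes are the marked ones, so there are at most $u(h/2)$ of them. Teams that work at the same time control disjoint sets.

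In both (a) and (b), a chain of successive teams consists of hand-overs at distinct powers of two $h\le K$, followed by one last step of time $\Oe(K^2+\ell^2)$. Lemma~\ref{lem:recruit} and~\eqref{eq:sum} give the time bound. Each robot joins at most one team, which gives the energy bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:help}]
Helping at scale $\lambda$ raises the clearance of the robot's home to $\lambda$. So a robot helps at most once per scale. At a scale $\lambda<\ell$, the call is made by \Recruit with a team of size $h\le\min\{K,\lambda\}$, so $\Gamma=\Oe(K\lambda)$. At scale $\ell$ we have $\Gamma=\Oe(K^2+K\ell)$. Finally, $\sum_{i\ge0}\frac\pi3(\ell/2^i)^2=\frac{4\pi}9\ell^2$.
\end{proof}

\section{Proofs of \texorpdfstring{\Afront}{Afront} and \texorpdfstring{\Arelay}{Arelay}}

\subsection{A run of \texorpdfstring{\Afront}{Afront}}

Assume $\ell\ge\max\{\ell_0,\ell_*\}$, and that the run reaches Step~3. Every visited home has a parent within distance $\ell$. The parent is the origin, a home visited earlier, or a point on the boundary of a heavy cell. We give each frontier home a parent of the same kind.

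\begin{lemma}\label{lem:valid}
Every action can be carried out in time $O(\ell^2)$, and the hypotheses of \Clean hold for each heavy cell. Between slots, every cell that contains a visited or frontier home has a crew, which knows these homes and, unless the cell is heavy, the current record of the cell.
\end{lemma}

\begin{proof}
We use induction on the slots. We also maintain that every cell $R$ with at least $N/2$ visited homes in $R^+$ has a crew. All of this holds after Step~2, since $4k<N/2$ and all visited and frontier homes are within distance $(4k+1)\ell<D$ of the origin.

\emph{Control.} Cells of the same color have disjoint blocks $Q^{(3)}$, so simultaneous actions do not interfere. Every crew knows the record left by \Start, and this record is still valid for the cells without a crew. After (i), the crew of $Q$ therefore controls the union $U$ of the non-heavy cells of $Q^{(3)}$.

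\emph{Step (ii).} Take the grid lines of $Q^{(3)}$, together with the segments from its visited homes to their parents. This union is connected, since a chain of parents either ends on a grid line or leaves the block. Its length is $O(D+K\ell)$, since a cell has at most $2K$ visited homes. The roots are the origin, the visited homes and the boundary points of heavy cells, as far as they lie in $Q^{(2)}$. The homes of $U$ within distance $\ell$ of a root are visited or frontier homes, so they are known.

With $X=Q^+\setminus Z$, \Traverse visits only frontier homes. If it is not interrupted, it leaves none in $Q^+$. It is called at most $10$ times, and makes at most $18K$ visits in all. The explored sets cover the $\ell$-neighborhood of the new part of $Z$, which lies in $Q^{(2)}$. So all new frontier homes are found.

A cell supplies robots only to the nine crews around it and to the four first crews. A heavy cell thus has at most $13k\le\eps K$ robots in crews. Hence $K$ cleaners can be found, and at most $u(K)$ homes are vacant when \Clean starts. Later actions do not touch this cell.

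\emph{Step (iii).} A cell $R$ that needs a crew lies in $Q^{(2)}$, so $R^+\subseteq Q^{(3)}$. No cell of $R^+$ was heavy before this action, since $R$ would already have had a crew. At least $N/2\ge32k$ visited robots of $R^+$ are not cleaners, because a new heavy cell still has $K\ge N$ such robots. At most $24k+4k$ of them are in other crews. So $k$ are available.

\emph{Crews exist where needed.} Let $x\in R$ be a visited or frontier home, and follow its chain of parents. Suppose that the chain ends at distance less than $D$ from $x$. Then either $R$ is one of the four cells around the origin, or $R^+$ contains a heavy cell. Otherwise, the chain contains at least $N-1\ge N/2$ visited homes at distance less than $D$ from $x$, and these lie in $R^+$. In every case $R$ has a crew after (iii), and this crew is informed in (iv).

\emph{Time.} The calls to \Traverse and all other walks take time $O(D+K\ell+K\ell^2/w)$. The cleaners explore four rectangles of size $O(D)\times O(\ell)$, in time $O(D+D\ell/K)$. For fixed $\eps$ and $\delta$ we have $K,w=\Theta(\ell)$ and $D=\Theta(\ell^2)$, so the total is $O(\ell^2)$.
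\end{proof}

\begin{lemma}\label{lem:actions}
Each cell acts at most $A$ times.
\end{lemma}

\begin{proof}
Consider two consecutive actions of $Q$, and suppose that no cell of $Q^{(2)}$ becomes heavy between them. Let $Z_0$ be the set $Z$ at the end of the first action. Every home of $Q^+\setminus Z_0$ is at distance more than $\ell$ from $Z_0$. If such a home has a parent when the second action begins, this parent is thus outside the closure of $Z_0$. It must be a home visited between the two actions.

Apply this repeatedly, starting from a frontier home $x\in Q$ that triggers the second action. The $j$-th ancestor of $x$ lies in $Q^+$ for all $j<N$. So at least $N-1\ge N/2$ homes of $Q^+$ were visited between the two actions. At most $18K$ homes of $Q^+$ are ever visited, and at most $25$ cells of $Q^{(2)}$ become heavy. The number of actions is therefore at most $1+25+36K/N=A$.
\end{proof}

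\begin{proof}[Proof of Proposition~\ref{prop:front}]
\emph{Energy.} In Step~3, every vacant home is visited and so has clearance $\ell$. Thus $v=0$ in Lemma~\ref{lem:traverse}. Since $D\le K\ell$ and $(w-1)/k\le\eps/A$, an action costs each crew member $O(K\ell+\eps\ell^2/A)$. Moreover $K^2=\eps N\ell$, so
\[
AK\ell=26K\ell+36\eps\ell^2 .
\]
By Lemma~\ref{lem:actions}, a crew member spends $O(K\ell+\eps\ell^2)$ in total. The same bound holds for Step~2. A cleaner spends $\Oe(K^2+K\ell)$ before \Clean starts. Each robot joins at most one crew or group of cleaners. With Lemmas~\ref{lem:start} and~\ref{lem:help}, each robot other than the source spends at most
\[
\tfrac{4\pi}9\ell^2+O(\eps\ell^2)+\Oe(K^2+K\ell)\le\big(\tfrac{4\pi}9+O(\eps)+\Oe(\delta)\big)\ell^2 .
\]
As $4\pi/9<1.4$, this is at most $\frac32\ell^2$ for a suitable choice of $\eps$ and then $\delta$. From now on these constants are fixed, so $A=O(1)$.

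\emph{Time.} Steps~1 and~2 take time $O(\ell^2+\Phi)$. Suppose that a round begins with a frontier home in a cell $R$. During this round, either $R$ acts, or this home enters $Z$ beforehand through the action of a cell of $R^+$. So at most $9A$ rounds begin with a frontier home in $R$.

Fix a home $p$ and a shortest path from the origin to $p$ in the $\ell$-disk graph. As long as $p\notin Z$, the first vertex of this path outside $Z$ is a frontier home. The path has length at most $\xi_\ell$ and stays in the disk of radius $\rho_*$. It therefore meets $O(1+\min\{\xi_\ell/D,\rho_*^2/D^2\})$ cells, and $p$ enters $Z$ within a number of rounds of this order. Rounds last $O(\ell^2)$ and $D=\Theta(\ell^2)$. So after a time $O(\ell^2+\min\{\xi_\ell,\rho_*^2/\ell^2\})$, every home is in $Z$ and no cell acts any more. The calls to \Clean end within a further time $O(\ell^2+\Phi)$.
\end{proof}

\subsection{Removing the parameter}

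\begin{lemma}[\Warm]\label{lem:warm}
For $H\in(0,\infty]$, there is a procedure $\Warm(H)$ of duration at most $H$ such that one of the following holds.
\begin{enumerate}[label=(\alph*),nosep]
\item All robots are awake at time $O(\rho_*+\Phi)$. If $n$ is given, they all stop by then.
\item $H=O(\rho_*+\Phi)$.
\end{enumerate}
If the procedure ends without stopping the robots, they are all at home and the source knows the homes of the awake ones. The source explores a disk of radius at most $\sqrt H$ once, and spends $O(\sqrt H)$ more.
\end{lemma}

\begin{proof}
Let $\ell_i=2^i\ell_0$ and $T_i=c_1\ell_i^2$. If $\ell_i^2\ge\rho_*+\Phi$, then $\ell_i\ge\ell_*$ and $\rho_*^2/\ell_i^2\le\ell_i^2$. By Proposition~\ref{prop:front}, we can choose the constant $c_1\ge1$ so that $\Afront(\ell_i)$ then ends by time $T_i$. We also take $c_1$ large enough for the source always to complete its part.

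Stage $i=0,1,\dots$ is executed if $4T_i\le H$. The robots run $\Afront(\ell_i)$ for time $T_i$, with all clearances reset to $0$. A robot that cannot follow its instructions, because $\ell_i<\ell_*$, simply waits. Activity spreads from the origin at speed at most $1$, so all awake robots and their homes are then within distance $T_i$ of the origin. These robots all go to the origin, where the source records their homes. If $n$ is given and there are $n$ of them, they stop. Otherwise they go home. The stage lasts $3T_i$, so stages $0$ to $i$ last at most $4T_i\le H$.

The first $i$ with $\ell_i^2\ge\rho_*+\Phi$ has $T_i=O(\rho_*+\Phi)$. If this stage is executed or the robots have stopped earlier, (a) holds. Otherwise $H<4T_i$, and (b) holds.

The source never repeats its exploration. In each run it resumes the curve of Lemma~\ref{lem:explore} where it left it. This and its other moves cost $O(\ell_i)$ in stage $i$, and $\ell_i\le\sqrt H$.
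\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $B=\infty$, run $\Warm(\infty)$. Otherwise, let $\bar\ell$ be the larger of $\ell_0$ and the positive solution of $\frac\pi2x^2+Cx=B$. Then $\bar\ell\ge\ell\ge\ell_*$ and $\bar\ell^2=\Theta(B)$. Run $\Warm(\bar\ell^2/20)$ and then, unless the robots have stopped, $\Afront(\bar\ell)$.

The source explores the disk of radius $\bar\ell$ once. It spends at most $\frac\pi2\bar\ell^2+C'\bar\ell$ in all, where $C'$ does not depend on $C$. Any other robot spends at most $\bar\ell^2/20+\frac32\bar\ell^2<\frac\pi2\bar\ell^2$. Take $C\ge\frac\pi2\ell_0^2+C'\ell_0$. Then both amounts are at most $B$, whether $\bar\ell=\ell_0$ or not.

In case (a) of Lemma~\ref{lem:warm}, the time is $O(\rho_*+\Phi)$. In case (b) we have $\bar\ell^2=O(\rho_*+\Phi)$, so Proposition~\ref{prop:front} gives the time $O(\rho_*+\min\{\xi_{\bar\ell},\rho_*^2/B\}+\Phi)$. We conclude with $\xi_{\bar\ell}\le\xi_\ell$ and $\rho_*\le1+\xi_\ell$.
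\end{proof}

\subsection{Algorithm \texorpdfstring{\Arelay}{Arelay}}

\begin{proof}[Proof of Lemma~\ref{lem:stencil}]
Let $S_b$ consist of the vectors $z$ with $b<|z|\le b+2$ and, for each power of two $g\le b$, the vectors with $|z|\le\min\{b+2,16g\}$ that have a coordinate divisible by $g$. The first part has $O(b)$ elements and the part for $g$ has $O(g)$. So $|S_b|=O(b)$.

Let $r=|x-y|\le b$. If $r\le16$, then $y-x\in S_b$, with $g=1$. Otherwise let $g$ be the power of two in $(r/8,r/4]$. Walk in $Y$ from $y$ to $x$. Stop at the first point $x_1$ such that $|x_1-x|>b$ or $x_1-x$ has a coordinate divisible by $g$. Coordinates change by at most $1$ per step, so they cannot skip a multiple of $g$. Hence $|x_1-y|\le\sqrt2\,g\le r/2$. It follows that $|x_1-x|\le3r/2\le12g$. Also $|x_1-x|\le b+\sqrt2$. Thus $x_1-x\in S_b$. Repeat from $x_1$. The distance to $y$ at least halves at each step, so the sum is geometric.
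\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:relay}]
The algorithm runs $\Warm(D)$ and then $\Arelay(\ell,\beta)$. Note that $D=\Theta(\ell\sqrt\beta)$, so $D=O(\beta)$ and $\ell^2+K\ell=O(D)$.

\emph{Validity.} Since $D\ge C_0\,\ell\sqrt\beta\ge C_0\ell^2$, each of $\ell$, $K$ and $\beta\ell/D$ is at most $D/(\sqrt{C_0}\,\ell)$. As $|S|=O(1+\beta/D)$, for large $C_0$ we have $k_0\le K$ and
\[
k_0+K+|S|(k+1)\le M\le u(K).
\]
Only the squad that claims a cell acts on its robots, so this squad controls the cell. At most $k_0$ homes of the cell are vacant at that time. Step~4 thus finds enough robots, and it leaves at most $u(K)$ vacant homes to \Clean. Call a cell \emph{rich} if it has at least $M$ homes. By Lemma~\ref{lem:linked}, a claimed cell that is not rich is entirely woken in Step~3, and a claimed rich cell reaches Step~4.

\emph{Energy.} Step~3 and the collection in Step~4 cost $O(D+D\ell/k+M\ell+M\ell^2/k)=O(D)$ in time and in energy. A robot joins at most one squad. The trip of this squad has length at most
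\[
(b+2+2\sqrt2)D\le\beta+7D .
\]
By Lemmas~\ref{lem:start}, \ref{lem:help} and~\ref{lem:warm}, everything else costs $O(D)$ per robot.

\emph{Time.} If $\rho_*<2D$, the first $16$ squads claim all cells that contain a home. Assume $\rho_*\ge2D$. Let $Y$ be the set of cells that meet $\PP\cup\{0\}$. It is connected, as $\ell_*\le D$. Each $p\in\PP\cup\{0\}$ is at distance at least $D$ from the origin or from the farthest home. A path from $p$ to that point in the $\ell$-disk graph has at least $D/\ell-1\ge9M$ homes at distance less than $D$ from $p$. So for each $x\in Y$ we can choose a rich cell $f(x)$ in $x^+$. For the cell $x$ of the origin, $f(x)$ is one of the first $16$ cells.

If $x,y\in Y$ and $y-x\in S_b$, then $f(y)-f(x)\in S$. Hence $f(y)$ is claimed at most $O(D(1+|x-y|))$ after $f(x)$. Also $x-f(x)\in S$, so $x$ is claimed at most $O(D)$ after $f(x)$.

Let $pq$ be an edge of the $\beta$-disk graph, with $p\in x$ and $q\in y$. Then $|x-y|\le|pq|/D+\sqrt2\le b$. By Lemma~\ref{lem:stencil}, $f(y)$ is claimed at most $O(D+|pq|)$ after $f(x)$. Now take a shortest path from the origin to any home, with as few edges as possible. Any two consecutive edges have total length more than $\beta$, so the path has at most $1+2\xi_\beta/\beta$ edges. As $D=O(\beta)$, all cells of $Y$ are claimed within time $O(D+\xi_\beta)$ after \Start.

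With Lemma~\ref{lem:start}, all robots are awake at time $O(D+\xi_\beta+\Phi)$, and all moves end $O(\beta)$ later. By Lemma~\ref{lem:warm}, either all robots were already awake at time $O(\rho_*+\Phi)$, or $D=O(\rho_*+\Phi)$. In both cases the wake-up time is $O(\xi_\beta+\Phi)$.
\end{proof}

\section{Lower bounds -- details}\label{sec:lower}

We use the standard fact that a disk of radius $r$ whose center moves along a curve of length $t$ covers a new area of at most $2rt$.

\subsection{With any energy budget}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
It suffices to prove each of the two terms on its own instance.

\emph{The travel term.} If $B\ge\rho/8$, place the $n$ robots evenly on a segment of length $\rho$ that starts at the origin. The wake-up time is at least $\rho\ge(\rho+\rho^2/B)/9$.

If $B<\rho/8$, take the serpentine in $[0,\rho/2]^2$ that starts at the origin and has horizontal rows of length $\rho/2$, spaced $2B$ apart. Its length is at least $\rho^2/(8B)$. Place the robots evenly along its prefix of length $L=\min\{\xi,\rho^2/(8B)\}$. Then $\ell_*\le\ell$ and $\xi_\ell\le L\le\xi$. Two points of the serpentine at distance $d\le B$ lie on the same segment or on consecutive segments. Their distance along the curve is thus at most $\sqrt2\,d$. Hence $\xi_B\ge L/\sqrt2=\Omega(\min\{\xi,\rho+\rho^2/B\})$, and~\eqref{eq:xi} applies.

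\emph{The search term.} If $\ell<8$, this term is $O(\rho)$, so assume $\ell\ge8$. We give a random instance, and may therefore fix the random bits of the algorithm. Let $m=\lfloor\rho/\ell\rfloor\le n$. For $1\le i\le m$, let $p_i$ be independent and uniform in the square $Q_i$ of side $\ell/4$ centered at $(i\ell/2,0)$. Put the other $n-m$ robots within distance $1/2$ of $p_I$, for an independent uniform index $I$. Consecutive points of $0,p_1,\dots,p_m$ are at distance at most $0.8\,\ell$. So $\ell_*\le\ell$ and $\rho_*\le\xi_\ell\le\rho$.

First run the algorithm, with the same input, on $p_1,\dots,p_m$ alone. A point is \emph{covered} once an awake robot has come within distance $2$ of it. Let $t_j$ be the first time at which $j$ of the $p_i$ are covered, and let $J=\lceil m/2\rceil$. Given the points, $p_I$ is covered before $t_J$ with probability at most $(J-1)/m<1/2$. When it is not, the true execution is the same until $t_J$, and the robot at $p_I$ sleeps until then. So the expected wake-up time is at least $\mathbb E[t_J]/2$. We may assume that $t_J$ is almost surely finite.

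Let $a_j$ be the covered area of $\bigcup_iQ_i$ at time $t_j$. We claim that $\mathbb E[a_j]\ge j\ell^2/32$ for $j\le J$. Fix $i$ and all points other than $p_i$, and consider the execution without $p_i$. Let $F(t)$ be the covered fraction of $Q_i$ at time $t$. Let $\tau$ be the first time at which $j$ of the other points are covered, and put $\alpha=F(\tau)$. Let $\theta$ be the time at which the point $p_i$ is covered. Adding the robot at $p_i$ changes nothing before $\theta$. Hence $p_i$ is covered by time $t_j$ with probability $\alpha$, and $t_j\ge\min\{\theta,\tau\}$. Since $p_i$ is uniform, $\Pr[F(\min\{\theta,\tau\})<x]\le x$ for $0\le x\le\alpha$. The expected covered fraction of $Q_i$ at time $t_j$ is therefore at least
\[
\int_0^\alpha(1-x)\,dx\ge\alpha/2 .
\]
At least $j$ points are covered by time $t_j$, and each square has area $\ell^2/16$. Summing over $i$ proves the claim.

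Put $t_0=a_0=0$. Between $t_{j-1}$ and $t_j$ at most $j$ robots are awake, so $a_j-a_{j-1}\le4j(t_j-t_{j-1})$. Summation by parts gives
\[
\mathbb E[t_J]\ge\frac14\Big(\sum_{j<J}\frac{\mathbb E[a_j]}{j(j+1)}+\frac{\mathbb E[a_J]}J\Big)\ge\frac{\ell^2}{128}\sum_{j=1}^J\frac1j=\Omega\big(\ell^2\log(2\rho/\ell)\big).\qedhere
\]
\end{proof}

\subsection{Against a centralized schedule}

\begin{proof}[Proof of Theorem~\ref{th:slack}]
Let $\Delta=\ell\sqrt\beta/50$ and $B=\beta+\Delta$, so that $\ell\le\Delta$ and $B+1\le2\beta$. Let $J\ge100$ be an integer and $L=J\beta$. We build a serpentine with a shortcut between each pair of consecutive rows, and we hide each shortcut from the algorithm.

\emph{The skeleton.} For $0\le j\le J$, row $j$ is the segment $[-L,L]\times\{10j\beta\}$. A vertical \emph{connector} joins rows $j$ and $j+1$ at abscissa $(-1)^jL$. For $j<J$, \emph{spike} $j$ goes from the middle of row $j$ up to its \emph{tip} $z_j=(0,(10j+4)\beta)$. We place robots on all these segments, including their ends and the middles of the rows, with spacing between $\ell/4$ and $\ell/2$. The source is at the middle of row $0$.

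\emph{The shortcuts.} Draw from $z_j$ at least $\beta/(2\ell)$ rays, at angles of at most $\pi/4$ from the upward vertical and $2\ell/\beta$ apart. On each ray, place disks of radius $\ell/4$ centered at distances $\beta-\ell/4+i\ell/2$ from $z_j$, for $i=0,1,\dots$, as long as the center is below row $j+1$. Disks on different rays are disjoint. Let $W_j$ be the union of all these disks. A \emph{shortcut} $C_j$ consists of one home in each disk of one ray. It is connected to row $j+1$ in the $\ell$-disk graph, and its first home is within distance $\beta$ of $z_j$.

Let $M_j$ be the set of robots on spike $j$, on $C_{j-1}$, and on the part $|x|\le L/2$ of row $j$. Only the robots of spike $j$ and of $M_{j+1}$ have homes within distance $B+1$ of $W_j$.

\emph{The spike sees little of $W_j$.} Every point of $W_j$ is at distance at least $\beta-\ell/2$ from $z_j$, at an angle of at most $\pi/3$ from the vertical. A home at distance $t$ below $z_j$ is thus at distance at least $\beta-\ell/2+t/2$ from $W_j$. Its robot can see a point of $W_j$ only if $t\le2\Delta+\ell+2\le5\Delta$. There are at most $21\Delta/\ell$ such robots. Each has at most $\Delta+\ell/2+1\le3\Delta$ energy left when it first sees $W_j$, so it sees an area of at most $\pi+6\Delta\le10\Delta$ in $W_j$. The total is at most
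\[
\frac{210\Delta^2}{\ell}=0.084\,\ell\beta<\frac\beta{2\ell}\cdot\frac{\pi\ell^2}{16}.
\]
So on some ray, every disk has points that the robots of spike $j$ never see.

\emph{The adversary.} Fix the input of the algorithm, with $n$ large enough for the skeleton and any choice of shortcuts. Suppose that $C_0,\dots,C_{j-1}$ have been chosen. Run the algorithm on the skeleton and these shortcuts. Let $\tau_{j+1}$ be the first time at which a robot of $M_{j+1}$ is woken, and put $\tau_0=0$. Before $\tau_{j+1}$, only robots of spike $j$ can see $W_j$. We may therefore choose $C_j$ among points unseen before $\tau_{j+1}$, and adding it does not change the execution up to that time.

In the configuration without $C_j$, a path of the $B$-disk graph from the source to $M_{j+1}$ must pass through $M_j$ and later through the connector between rows $j$ and $j+1$. This connector is at distance at least $L/2$ from $M_j$. The chain of wake-ups leading to the first robot of $M_{j+1}$ is such a path. Hence $\tau_{j+1}\ge\tau_j+L/2$.

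Finally, we complete the instance to $n$ robots by adding homes within distance $1$ of the middle of row $J$. Only robots of $M_J$ can see them. The wake-up time of the algorithm is thus at least $\tau_J\ge J^2\beta/2$.

\emph{The centralized schedule.} Along the rows, spikes, shortcuts and connectors, each robot wakes its $O(1)$ successors at a cost of at most $\beta$. The robot at $z_j$ walks to the first home of $C_j$. The added robots are woken in time $O(1)$ by~\cite{BCGH24}. This schedule has budget $\beta$. It reaches the middles of all rows in time $O(J\beta)$, so $\mathrm{OPT}_\beta=O(J\beta)$. For fixed $\ell$ and $\beta$ we have $\Phi=O(\log J)$, and the ratio tends to infinity with $J$.
\end{proof}

\begin{thebibliography}{ABFMS06}

\bibitem[AAB25]{AAB25} S.~Alipour, A.~Ahadi, and K.~Baghestani. Improved wake-up time for Euclidean Freeze-Tag Problem. arXiv:2507.16269, 2025.

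\bibitem[ABFMS06]{ABFMS06} E.~M. Arkin, M.~A. Bender, S.~P. Fekete, J.~S.~B. Mitchell, and M.~Skutella. The Freeze-Tag Problem: how to wake up a swarm of robots. \emph{Algorithmica}, 46(2):193--221, 2006.

\bibitem[ACC+16]{ACC16} J.~Anaya, J.~Chalopin, J.~Czyzowicz, A.~Labourel, A.~Pelc, and Y.~Vax\`es. Convergecast and broadcast by power-aware mobile agents. \emph{Algorithmica}, 74(1):117--155, 2016.

\bibitem[BCD+16]{BCD16} A.~B\"artschi, J.~Chalopin, S.~Das, Y.~Disser, B.~Geissmann, D.~Graf, A.~Labourel, and M.~Mihal\'ak. Collaborative delivery with energy-constrained mobile robots. In \emph{SIROCCO}, LNCS 9988, pages 258--274, 2016.

\bibitem[BCGH24]{BCGH24} N.~Bonichon, A.~Casteigts, C.~Gavoille, and N.~Hanusse. Freeze-Tag in $L_1$ has wake-up time five with linear complexity. In \emph{DISC}, LIPIcs 319, pages 9:1--9:16, 2024.

\bibitem[BCR93]{BCR93} R.~A. Baeza-Yates, J.~C. Culberson, and G.~J.~E. Rawlins. Searching in the plane. \emph{Information and Computation}, 106(2):234--252, 1993.

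\bibitem[BGH+26]{BGH26} N.~Bonichon, C.~Gavoille, N.~Hanusse, G.~Le~Bouder, T.~Marc\'e, and N.~Morawietz. Freeze-Tag with return. In \emph{MFCS}, LIPIcs 386, article 43, 2026. arXiv:2606.21985.

\bibitem[BW19]{BW19} J.~Brunner and J.~Wellman. An optimal algorithm for online Freeze-tag. arXiv:1902.01609, 2019.

\bibitem[GHLM25]{GHLM25} C.~Gavoille, N.~Hanusse, G.~Le~Bouder, and T.~Marc\'e. Distributed Freeze Tag: a sustainable solution to discover and wake-up a robot swarm. arXiv:2503.22521, 2025.

\bibitem[Kle00]{Kle00} J.~Kleinberg. The small-world phenomenon: an algorithmic perspective. In \emph{STOC}, pages 163--170, 2000.

\end{thebibliography}

\end{document}
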